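# On the Index of Heterotic Matrix Theory for Any Number of Zero Branes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute, for every $N$, the equivariant index of the $O(N)$ quantum mechanics of $N$ zero branes at an orientifold plane with eight D8 branes. No string duality is assumed. The result is the index of a gas of free particles. For odd $N$ the only particle is a vector multiplet in the $\mathbf{128}$ of $Spin(16)$. For even $N$ there is a vector multiplet in the $\mathbf{120}$, together with the supergraviton of a half space. The index is defined by the cohomology of a supercharge on polynomial wavefunctions, and it equals the Witten index of the heterotic plane wave matrix model. With $N_f<8$ D8 branes the same formula gives the gauge bosons of $E_{N_f+1}$.

## 1. Introduction

Matrix theory [1] describes a particle with $N$ units of longitudinal momentum as a threshold bound state of $N$ D0 branes. For the graviton, a proof of existence and uniqueness at every $N$ has recently been given [2]. A boundary of M theory also carries $E_8$ gauge bosons [3]. These must arise in the $O(N)$ quantum mechanics of zero branes in type $I'$ theory [4,5,6].

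Kachru and Silverstein [5] derived the spectrum from T-duality and heterotic/type I duality. Apart from gravitons, they found one $\mathbf{128}$ of $Spin(16)$ for each odd $N$ and one $\mathbf{120}$ for each even $N$. They also examined $N=1,2$ directly.

Two later results come closest to a derivation within the quantum mechanics. Motl, Neitzke and Sheikh-Jabbari [7] introduced a plane wave mass deformation, and found these multiplets for all $N$ among the states of fuzzy hemispheres. Each of their vacua also has infinitely many other BPS excitations, so it remains to decide whether there are further particles. Hwang, Kim, Kim and Park [8] computed the index of the undeformed model by residues for $N\le 4$ and found a closed form that fits. More tests at finite order appear in [9]. We know of no derivation for all $N$. For the $U(N)$ plane wave model, a closed form was obtained in [10] by way of ABJM theory and supergravity.

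In this note we prove that the indices $Z_N$, defined in §2, satisfy

$$
\sum_{N\ge0}z^NZ_N=\mathrm{PE}\left[-\frac{1}{\prod_{a=1}^4(1-q_a)}\;\frac{z\,\mathbf{128}+z^2\,(\mathbf{120}+\mathbf 4)}{1-z^2}\right].\tag{1.1}
$$

The $q_a$ are fugacities for rotations along the wall, with $q_1q_2q_3q_4=1$. Boldface numbers denote characters, and $\mathbf 4=\sum_aq_a$. The plethystic exponential is $\mathrm{PE}[f]=\exp\sum_r f^{(r)}/r$, where $f^{(r)}$ has every variable raised to the power $r$. The prefactor in (1.1) is the index of one vector multiplet, and the $\mathbf 4$ comes from the graviton. Thus each gauge multiplet occurs exactly once, and no other particle of any spin or charge contributes.

Combining factorization with a bound on growth is Okounkov's strategy [11], which Kool and Rennemo [12] applied to the unitary D0-D8 system. (For another treatment of that system see [13].) Their bounds come from localization on a framed moduli space, which is unavailable here because $O(N)$ has no Fayet-Iliopoulos parameter. We use instead a decomposition into orbits of nilpotent symmetric matrices. It refines the counting of vacua by mass deformation used in [14].

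In section two we define the index. In section three we show that its connected part has only center of mass poles. In section four we rewrite it as a sum over fuzzy hemispheres. In section five we combine these facts to prove (1.1). Section six gives some consequences and says what is left open.

## 2. The Holomorphic Formulation

The model of [5] has eight supercharges. Choose one complex supercharge, which preserves $SU(4)\subset Spin(8)$. The fields then form a vector multiplet together with

- four chiral multiplets $B_a$, valued in the space $\mathfrak s$ of complex symmetric $N\times N$ matrices;
- three Fermi multiplets $\psi_i$, valued in the space $\mathfrak a$ of antisymmetric matrices;
- eight Fermi multiplets $\chi_l$, valued in $V=\mathbb C^N$, from the 0-8 strings.

Throughout, $a=1,\dots,4$ and $i=1,2,3$. We write $G=O(N,\mathbb C)$ and $d_N=\dim\mathfrak a=N(N-1)/2$.

The supercharge consists of a Dolbeault operator, a term imposing $G$ invariance, and a holomorphic term $Q$. The first two restrict us to holomorphic invariant wavefunctions. Because there are flat directions, an index also requires a choice of behavior at infinity. We take the wavefunctions to be polynomial. We will see in §4 that the plane wave regulator gives the same index.

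So let $K_N$ be the algebra of polynomials in the commuting entries of the $B_a$ and the anticommuting entries of the $\psi_i$ and $\chi_l$. On it $Q=Q_-+Q_+$, where

$$
Q_-=\sum_i\mathrm{Tr}\,[B_i,B_4]\frac{\partial}{\partial\psi_i},\qquad Q_+=\tfrac12\,\epsilon_{ijk}\,\mathrm{Tr}\,\psi_i[B_j,B_k].\tag{2.1}
$$

The derivative is normalized so that $Q_-\psi_i=[B_i,B_4]$. The Jacobi identity gives $Q^2=0$. The space to be counted is

$$
M_N=H(K_N^G,Q)=H(K_N,Q)^G .\tag{2.2}
$$

The operators $Q_\pm$ change the number of $\psi$'s by $\pm1$, and this number is bounded. Hence there is a spectral sequence from $Q_-$ cohomology to $Q$ cohomology which ends after finitely many steps. We will use this twice.

Assign to $B_a$, $\psi_i$ and $\chi_l$ the weights $u_a=\tau q_a$, $q_iq_4$ and $y_l$. The auxiliary variable $\tau$ counts polynomial degree, and $Q$ has weight $\tau^2$. Let $\mathrm{ch}$ denote the character with fermionic states counted negatively.

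The character of $M_N$ is rational. To see this, let $R_N$ be the polynomial ring generated by the $\mathrm{Tr}B_a^r$ with $1\le r\le N$. Every entry of $[B_a,B_b]$ is the anticommutator of $Q$ with a $\psi$ or a $\partial/\partial\psi$, so it acts as zero on cohomology. Thus $M_N$ is finitely generated over the ring of invariants of four commuting symmetric matrices. That graded ring is generated by traces of words [15]. At a common zero of the $\mathrm{Tr}B_a^r$ the matrices commute and are nilpotent, so all such traces vanish. The ring is therefore finite over $R_N$, and so is $M_N$.

It follows that $\mathrm{ch}\,M_N$ is a Laurent polynomial divided by $\prod_a\prod_{r\le N}(1-u_a^r)$, and we may set $\tau=1$. The index is

$$
Z_N=(-1)^N\,q_4^{-d_N}\prod_l y_l^{-N/2}\;\mathrm{ch}\,M_N\Big|_{\tau=1},\qquad Z_0=1.\tag{2.3}
$$

The monomial is the zero point charge of the fermions, and the sign fixes the fermion number of the Fock vacuum. For $N=1$ gauge invariance requires an even number of $\chi$'s, so

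$$
Z_1=-\frac{\mathbf{128}}{P},\qquad P=\prod_{a}(1-q_a).\tag{2.4}
$$

Although (2.1) singles out $B_4$, the index is symmetric in all four $q_a$. Put $\lambda_{i4}=\psi_i$ and $\lambda_{jk}=\epsilon_{ijk}\,\partial/\partial\psi_i$. These generate a Clifford algebra with $\{\lambda_{ab},\lambda_{cd}\}\propto\epsilon_{abcd}$, and

$$
Q=\tfrac14\,\epsilon^{abcd}\,\mathrm{Tr}\,\lambda_{ab}[B_c,B_d].
$$

The simply connected group $SU(4)$ acts on the Fock space, commuting with $Q$, with $G$ and with fermion parity. The vacuum has weight $\prod_i(q_iq_4)^{-d_N/2}=q_4^{-d_N}$, as in (2.3). So $Z_N$ is invariant under the Weyl group $S_4$.

## 3. Cluster Decomposition and Bound States

Define the connected indices $F_N$ by $\sum z^NZ_N=\mathrm{PE}\big[\sum_{N\ge1}z^NF_N\big]$. In this section we prove that

$$
F_N=-\frac{f_N}{P},\qquad f_N\ \text{a Laurent polynomial symmetric in the }q_a.\tag{3.1}
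$$

The coefficients of $f_N$ depend on the $y_l$. Equation (3.1) says that all divergences due to relative motion are accounted for by free clusters.

### Separating the branes

Let $N=n+m$. Setting the off-diagonal blocks of the $B_a$ and $\psi_i$ to zero gives a homomorphism $K_N\to K_n\otimes K_m$ that commutes with $Q_\pm$. It induces

$$
\Delta_{n,m}:M_N\to M_n\otimes M_m .
$$

This coproduct is coassociative. It is also graded cocommutative, since a permutation of the blocks belongs to $O(N)$.

Let $C_N\subset R_N$ be the ring of symmetric polynomials in the eigenvalues of $B_4$. Let $\rho=\prod_{I,J}(x'_I-x''_J)$, where $x'$ and $x''$ are the eigenvalues of its two blocks $B_4'$ and $B_4''$. The ring $C'=(C_n\otimes C_m)[\rho^{-1}]$ describes a division of the spectrum into two disjoint parts, and it is étale over $C_N$. We claim that $\Delta_{n,m}$ induces an isomorphism

$$
M_N\otimes_{C_N}C'\;\cong\;(M_n\otimes M_m)[\rho^{-1}].\tag{3.2}
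$$

By flatness we may tensor with $C'$ before taking cohomology. The projector onto either part of the spectrum is then a polynomial in $B_4$, hence symmetric. Symmetric projectors of rank $n$ form the homogeneous space $O(N)/(O(n)\times O(m))$. We may therefore take $B_4$ block diagonal and impose only invariance under $O(n)\times O(m)$.

The off-diagonal fields now satisfy

$$
Q_-\psi_i^{\rm off}=B_i^{\rm off}B_4''-B_4'B_i^{\rm off},
$$

and they do not appear in $Q_-$ of the diagonal fields. The linear map on the right has determinant $\pm\rho$, which is invertible. So the off-diagonal fields form a Koszul complex whose cohomology is the constants, and restriction is an isomorphism on $Q_-$ cohomology. The spectral sequence of §2 gives (3.2).

### The connected part

The zero point charge $q_4^{-d_N}$ is not multiplicative over clusters. To deal with it, define for every integer $k$

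$$
Y_k=\sum_N(-1)^{kN}u_4^{kd_N}z^N\,\mathrm{ch}\,M_N=\mathrm{PE}\Big[\sum_Nz^NF_{N,k}\Big].\tag{3.3}
$$

We need $k=-1$, since $F_N=\prod_ly_l^{-N/2}F_{N,-1}|_{\tau=1}$. We first treat $k\ge0$.

Multiply the weights of $M_N$ by $u_4^{kd_N}$, shift its parity by $kN$, and replace $\Delta_{n,m}$ by $\rho^k\Delta_{n,m}$. The new coproduct is coassociative, and it preserves weights because $d_N-d_n-d_m=nm$. It is graded cocommutative because the parity shift supplies the sign $(-1)^{knm}$ acquired by $\rho^k$ under exchange. Equation (3.2) still holds.

Let $\mathcal L=\bigoplus_N\mathcal L_N$ be the free Lie superalgebra on $\bigoplus_{N>0}M_N$ with parity reversed. The coproduct defines an odd differential on it. Its enveloping algebra is the tensor algebra, which has character $1/Y_k$. The Poincaré-Birkhoff-Witt theorem therefore gives

$$
F_{N,k}=-\mathrm{ch}\,\mathcal L_N=-\mathrm{ch}\,H(\mathcal L_N).\tag{3.4}
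$$

The traces $\mathrm{Tr}B_a^r$ act on $\mathcal L$ as derivations commuting with the differential. This makes $\mathcal L_N$ a complex of finitely generated $R_N$ modules. We will show that its homology is supported where all eigenvalues of $B_4$ coincide.

Group the weights into classes modulo powers of $u_4$. Each class is a finitely generated $C_N$ module, and we take duals class by class. Let $\xi$ be an unordered set of $N$ eigenvalues, with multiplicity. For a module $X$, let $X^\vee_\xi$ be the space of linear functionals annihilated by some power of the maximal ideal of $\xi$. This functor is exact, and $X^\vee_\xi$ vanishes precisely when $\xi$ is outside the support of $X$. Since $C_n\otimes C_m$ is finite over $C_N$,

$$
(X'\otimes X'')^\vee_\xi=\bigoplus_{\xi'+\xi''=\xi}X'^\vee_{\xi'}\otimes X''^\vee_{\xi''}.
$$

Hence $\mathcal E=\bigoplus_{N,\xi}(M_N)^\vee_\xi$ is a supercommutative algebra graded by $\xi$, and $\bigoplus_{N,\xi}(\mathcal L_N)^\vee_\xi$ is its Harrison complex.

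By (3.2), multiplication $\mathcal E_{\xi'}\otimes\mathcal E_{\xi''}\to\mathcal E_{\xi'+\xi''}$ is an isomorphism when $\xi'$ and $\xi''$ are disjoint. Thus $\mathcal E$ is the tensor product of the subalgebras $\mathcal E^{(x)}$ in which every eigenvalue equals $x$.

In characteristic zero, Harrison homology takes a tensor product of augmented algebras to a direct sum. Indeed it is the homology of the generators of any free supercommutative resolution [16], and resolutions can be tensored. It follows that $H(\mathcal L_N)^\vee_\xi=0$ unless $\xi=(x,\dots,x)$.

So $H(\mathcal L_N)$ is finitely generated over the subring generated by $\mathrm{Tr}B_4$ and the $\mathrm{Tr}B_i^r$. By (3.4),

$$
(1-u_4)\prod_{i=1}^3\prod_{r=1}^N(1-u_i^r)\;F_{N,k}\quad\text{is a Laurent polynomial}\tag{3.5}
$$

for every $k\ge0$.

Now fix $N$ and let $k$ run over the odd integers. By (3.3), $F_{N,k}$ is a finite sum $\sum_jc_ju_4^{ke_j}$, with $c_j$ and $e_j$ independent of $k$. It is annihilated by $\prod_j(T-u_4^{2e_j})$, where $T$ shifts $k$ by 2. The constant term of this recursion is a monomial. Hence $F_{N,-1}$ is a combination of $F_{N,1},F_{N,3},\dots$ with coefficients in $\mathbb Z[u_4^{\pm1}]$, and (3.5) holds for $k=-1$ as well. (A general invariance of this kind under quadratic twists is proved in [17].)

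Setting $\tau=1$, we find that $PF_N$ has no pole along any divisor where $q_4$ is a root of unity. By $S_4$ symmetry the same is true for every $q_a$. These were the only possible poles, so (3.1) follows.

## 4. A Sum over Fuzzy Hemispheres

From now on $\tau=1$, so that $Q$ preserves weights. Put

$$
p=q_1q_2q_3=q_4^{-1},\qquad \sigma_1=q_1+q_2+q_3,\qquad\sigma_2=q_1q_2+q_2q_3+q_3q_1 .
$$

We will expand the rational function $Z_N$ at small $q_1,q_2,q_3$, where $q_4$ is large.

This expansion is computed by local cohomology [18]. Let $I\subset R_N$ be the ideal generated by the $\mathrm{Tr}B_4^r$. For the module $R_N$ itself only $H^N_I$ is nonzero. Passing to $(-1)^N\mathrm{ch}\,H^N_I$ replaces each factor $1/(1-q_4^r)$ by its expansion $-p^r-p^{2r}-\cdots$. Using a finite free resolution, we conclude that the expansion of $\mathrm{ch}\,M_N$ is $\sum_j(-1)^j\mathrm{ch}\,H^j_I(M_N)$.

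This sum is the Euler characteristic of the $G$ invariant local hypercohomology of $K_N$ along the zero set of $I$, which is the locus where $B_4$ is nilpotent. There are finitely many nilpotent orbits, and we add them one at a time in order of dimension. By the long exact sequences of local cohomology, the Euler characteristic is a sum over orbits, provided each contribution is finite dimensional in every weight. We will check this below.

### The orbits

We recall the classification [19]. Nilpotent complex symmetric matrices are classified under $G$ by their Jordan type, which can be any partition $\lambda$ of $N$. A representative is $e=J_+$ in an $sl_2$ representation with $J_\pm$ symmetric and $J_3$ antisymmetric:

$$
V=\bigoplus_nW_n\otimes U_n .
$$

Here $W_n$ is irreducible of dimension $n$, and $k_n=\dim U_n$ is the number of parts of $\lambda$ equal to $n$.

Let $\mathfrak s_j$ and $\mathfrak a_j$ be the symmetric and antisymmetric matrices that commute with $e$ and have $J_3$ charge $j$. The stabilizer of $e$ is $L\ltimes\exp\mathfrak u$, where $L=\prod_nO(k_n)$ and $\mathfrak u=\bigoplus_{j>0}\mathfrak a_j$.

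The matrices on $W_n$ commuting with $e$ are spanned by its powers, which are symmetric. For $n\neq n'$, transposition exchanges the $(n,n')$ and $(n',n)$ blocks. So the $L$ characters $\mathcal S=\sum_jp^j\mathfrak s_j$ and $\mathcal A=\sum_jp^j\mathfrak a_j$ are

$$
\begin{aligned}
\mathcal S&=\sum_n\sum_{j=0}^{n-1}p^j\,\mathrm{Sym}^2U_n+\sum_{n<n'}\ \sum_{j=(n'-n)/2}^{(n+n')/2-1}p^j\,U_nU_{n'},\\
\mathcal A&=\sum_n\sum_{j=0}^{n-1}p^j\,{\wedge^2}U_n+\sum_{n<n'}\ \sum_{j=(n'-n)/2}^{(n+n')/2-1}p^j\,U_nU_{n'}.
\end{aligned}\tag{4.1}
$$

We write $V_m$ for the eigenspace $J_3=m$ in $V$. Then $\ell=\dim V_0$ is the number of odd parts of $\lambda$.

### The contribution of one orbit

The normal space to the orbit is $\nu=\mathfrak s/[\mathfrak a,e]$. We use two standard facts. First, the local cohomology sheaf along a smooth subvariety lies in degree equal to the codimension. It has an increasing, exhaustive filtration by pole order, with quotients $\mathrm{Sym}^r\nu\otimes\det\nu$ [18]. Second, the invariant cohomology of an equivariant sheaf on the orbit is the $L$ invariant part of the Lie algebra cohomology of $\mathfrak u$ with coefficients in the fiber [20].

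The $r$th quotient therefore contributes the cohomology of

$$
\Big(\wedge\mathfrak u^*\otimes\mathrm{Sym}^r\nu\otimes\det\nu\otimes K_N\big|_{B_4=e}\Big)^L,\tag{4.2}
$$

with the sign $(-1)^{\dim\nu}$. The rotations must be combined with a gauge transformation that keeps $e$ fixed. This multiplies the weight of a coordinate along a direction of $J_3$ charge $m$ by $p^m$.

At $B_4=e$ the differential $Q_-\psi_i=[B_i,e]$ is linear. Its cohomology is freely generated by the $\chi$'s, by the components of $B_i$ in the kernel of $\mathrm{ad}\,e$, and by the components of $\psi_i$ in the cokernel. The kernel consists of highest weight vectors. The cokernel and $\nu$ are represented by lowest weight vectors, which are dual to $\mathfrak a_j$ and $\mathfrak s_j$ under the trace. All these representations of $L$ are self-dual. After taking $Q_-$ cohomology, the generators in (4.2) are as follows.

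| generator | statistics | representation of $L$ | weight |
|---|---|---|---|
| $B_i$ | boson | $\mathfrak s_j$ | $q_ip^{j}$ |
| $\nu$ | boson | $\mathfrak s_j$ | $p^{j+1}$ |
| $\psi_i$ | fermion | $\mathfrak a_j$ | $q_ip^{-j-1}$ |
| $\mathfrak u^*$ | fermion | $\mathfrak a_j,\ j>0$ | $p^{j}$ |
| $\chi_l$ | fermion | $V_m$ | $y_lp^{m}$ |

Every boson has positive degree in $q_1,q_2,q_3$. So each weight occurs finitely many times, even after summing over $r$. The remaining differentials come from finite filtrations, by $\psi$ number and by degree in $\mathfrak u^*$, and they preserve the Euler characteristic in each weight. This proves the required finiteness and lets us read the contribution from the table.

For the $\psi_i$, and for the $\chi_l$ with $m<0$, we apply the identity

$$
\det(1-wg)=(-w)^{\dim}\det g\;\det(1-w^{-1}g),
$$

which holds for orthogonal $g$. We combine the resulting prefactors with $\det\nu$ and with the prefactor in (2.3).

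The $\chi$'s give no sign or determinant, since there are eight of them. The other fields give the determinant of $g$ on $\bigoplus_j(\mathfrak s_j\oplus\mathfrak a_j)$. By (4.1) this space is a sum of terms $U_n\otimes U_n$ and $2\,U_n\otimes U_{n'}$, so the determinant is 1. Its dimension is congruent to $\sum nk_n^2\equiv N$ modulo 2, so the sign cancels the $(-1)^N$ in (2.3).

The power of $p$ is

$$
E=d_N+\sum_j(j+1)\dim\mathfrak s_j-\sum_j(3j+2)\dim\mathfrak a_j-8\sum_{m>0}m\dim V_m .\tag{4.3}
$$

A pair of distinct Jordan blocks, of sizes $n$ and $n'$, contributes $nn'-\sum_j(2j+1)=0$. A single block contributes $n(n-1)/2+n(n+1)/2=n^2$ to the first three terms. It contributes $-n^2$ to the last term if $n$ is even, and $1-n^2$ if $n$ is odd. Hence $E=\ell$. This cancellation requires exactly eight D8 branes.

We have shown that

$$
\begin{aligned}
Z_N=\sum_{\lambda\vdash N}p^{\ell}\int_L dg\;&\mathrm{PE}\Big[(\sigma_1+p)\,\mathcal S-(1+\sigma_2)\,\mathcal A+\mathfrak a_0-\mathbf{16}\sum_{m>0}p^mV_m\Big]\\
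&\times\prod_l y_l^{-\ell/2}\det\nolimits_{V_0}(1-y_lg).
\end{aligned}\tag{4.4}
$$

Here $\mathbf{16}=\sum_l(y_l+y_l^{-1})$, and $dg$ is the normalized Haar measure on the compact form of $L$. Half-integer powers of $p$ are odd under the element of $L$ that acts as $(-1)^{n+1}$ on $U_n$, so they drop out. In particular, *$Z_N$ is a power series in $q_1,q_2,q_3$ with no negative powers.*

### The plane wave

Equation (4.4) has a physical reading, which the proof of (1.1) does not use. The plane wave model of [7] has a discrete spectrum. As usual its Witten index is independent of the coupling, and can be computed from the oscillators about its vacua. These vacua are the collections of fuzzy hemispheres labeled by $\lambda$, with unbroken gauge group $L$.

Before the orientifold projection, each highest weight vector of spin $j$ in $\mathrm{End}\,V$ gives BPS bosons with character $(\sigma_1+p)p^j$ and BPS fermions with character $(\sigma_2+1)p^j$. The last fermion is absent for $j=0$ [21]. The projection keeps the bosons when this vector is symmetric and the fermions when it is antisymmetric. The 0-8 strings supply the terms involving $V_m$ and $V_0$.

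Half the graded sum of the oscillator charges is again $E=\ell$, in agreement with the zero point energies in [7]. Filled fermion levels come in groups of four or eight, so the Fock vacua are bosonic and neutral under $L$. Thus (4.4) is the Witten index of the plane wave model.

## 5. The 120 and the 128

Write $D=(1-p)\prod_i(1-q_i)$, so that $P=-D/p$. Then (3.1) reads

$$
p\,f_N=D\,F_N .
$$

By §4 the right side has no negative powers of $q_1,q_2,q_3$. A monomial $\prod_aq_a^{n_a}$ in $f_N$ must therefore satisfy $n_i-n_4\ge-1$. By symmetry $|n_a-n_b|\le1$ for all $a,b$. Only four orbits of $S_4$ meet this condition, so

$$
f_N=\alpha_N+\beta_N\,\mathbf 4+\gamma_N\,\mathbf 6+\delta_N\,\bar{\mathbf 4},\tag{5.1}
$$

where $\mathbf 6=\sum_{a<b}q_aq_b$ and $\bar{\mathbf 4}=\sum_aq_a^{-1}$. The coefficients depend only on the $y_l$.

Let $\equiv$ denote equality modulo the ideal $(q_1^2,q_2^2,q_3^2)$. Then

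$$
p\,f_N\equiv\beta_N+\gamma_N\,\sigma_1+\delta_N\,\sigma_2+\alpha_N\,p .\tag{5.2}
$$

The ideal is preserved by the substitutions $q_i\to q_i^r$ that occur in PE. So the whole index is determined by the terms of (4.4) which are at most linear in each $q_i$. We sort these terms by the power of $p$ that appears explicitly in (4.1) and (4.4).

Consider first the terms with no explicit $p$. Then $\lambda$ has only even parts, and the integral factorizes over $n$. Each factor counts $O(k)$ invariants, with $k=k_n$, built from three symmetric matrices $B_i$ and three antisymmetric fermions of weights $q_iq_j$.

A multilinear term containing a fermion contains at most one other matrix. The trace of an antisymmetric matrix vanishes, alone or multiplied by a symmetric one. So the fermions do not contribute.

The remaining invariants are products of traces of distinct $B_i$. Since $\mathrm{Tr}B_1B_2B_3=\mathrm{Tr}B_1B_3B_2$, there is one such product for each set partition of the matrices that occur. Restriction to diagonal matrices maps their span onto the multilinear symmetric functions of $k$ points in $\mathbb C^3$. The dimension of the latter space is the number of set partitions with at most $k$ blocks.

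The restriction is therefore an isomorphism when $k$ is at least the number of matrices. It is trivially an isomorphism for $k=1$. For $k=2$ and three matrices, the Cayley-Hamilton relation reduces five products to four, so it is again an isomorphism. Summing over all the $k_n$, these terms give

$$
\mathrm{PE}\left[\frac{z^2}{1-z^2}\,\frac1{\prod_i(1-q_i)}\right].\tag{5.3}
$$

Now consider the terms with one explicit power of $p$. They can carry no further $q_i$. Let $Z^{(0)}=\prod_{n\ \rm even}(1-z^n)^{-1}$ count the partitions into even parts. Those that contain a given even part $n$ are counted by $z^nZ^{(0)}$. There are four possibilities.

1. There is one odd part, of size $n$, and no oscillator is excited. The $O(1)$ projection of the zero modes leaves the $\mathbf{128}$. This gives $p\,z^n\,\mathbf{128}\,Z^{(0)}$ for each odd $n$.

2. All parts are even, and there are two $\chi$ oscillators with $m=\frac12$. Here $V_{1/2}=\bigoplus_nU_n$. The invariants in $\wedge^2(\mathbf{16}\otimes V_{1/2})$ are one copy of $\wedge^2\mathbf{16}$ for each nonzero $U_n$. This gives $p\,z^n\,\mathbf{120}\,Z^{(0)}$ for each even $n$.

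3. All parts are even, and there is one oscillator from $p\,\mathfrak s_0$. Each nonzero $\mathrm{Sym}^2U_n$ has one invariant. This gives $p\,z^nZ^{(0)}$ for each even $n$.

4. All parts are even, and there is one oscillator from $p\,\mathfrak a_1$. By (4.1) this space has no invariants.

Combining these with (5.3), we find

$$
F_N\equiv p\,\mathbf{128}\quad(N\text{ odd}),\qquad F_N\equiv\frac1{\prod_i(1-q_i)}+p\,(1+\mathbf{120})\quad(N\text{ even}).
$$

Multiplying by $D$ gives $pf_N\equiv p\,\mathbf{128}$ and $pf_N\equiv1+p\,\mathbf{120}$ respectively. Comparison with (5.1) and (5.2) yields the exact result

$$
f_N=\mathbf{128}\quad(N\text{ odd}),\qquad f_N=\mathbf{120}+\mathbf 4\quad(N\text{ even}).\tag{5.4}
$$

This completes the proof of (1.1).

We can check the result for $N=2$ at orders that were not used. The single hemisphere contributes

$$
\frac{\sum_rp^r\wedge^{2r}\mathbf{16}}{(1-p^2)\prod_i(1-pq_i)}
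$$

to $DZ_2$, and the partition $(1,1)$ contributes $p^2(\mathbf{6435}+\sigma_1\mathbf{8008}+\cdots)$. Through degree seven the sum is

$$
p\,(\mathbf 4+\mathbf{120})+p^2(\mathbf 1+\mathbf{1820}+\mathbf{6435})+p^2\sigma_1(\mathbf{120}+\mathbf{8008}).
$$

The last two brackets are $\mathrm{Sym}^2\mathbf{128}$ and $\wedge^2\mathbf{128}$, as required for two identical gauge bosons. In particular the $\mathbf{1820}$ made from four 0-8 strings is counted as a two particle state. This fits the expectation in [5] that such states are not stable particles.

## 6. Comments

The $\mathbf 4$ in (5.4) is gravitational. The index of a free eleven dimensional supergraviton is

$$
\frac{\prod_{i<j}(1-q_iq_j)}{D}=-\frac{\mathbf 4-\bar{\mathbf 4}}{P}.
$$

The three fermion modes in the numerator are odd under reflection in the wall, so the even part is $-\mathbf 4/P$. Kachru and Silverstein noticed a $Spin(16)$ singlet at $N=2$ and suggested that it is a graviton. Equation (5.4) shows that for every $N$ the graviton accounts for the entire singlet part of the connected index.

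To compare with [8], set $(q_1,q_2,q_3,q_4)=(tu,\,t/u,\,v/t,\,1/(tv))$. The gauge terms of (1.1) then agree with the expression checked there for $N\le4$. That expression has $\frac12(\mathbf 4+\bar{\mathbf 4})$ in place of $\mathbf 4$. The difference is half the index of a bulk graviton, and reflects a different treatment of the continuum of branes far from the wall. For $N=2$ it is exactly the residue at the origin in the $SO(2)$ integral. We have not proved that the residue prescription of [8] differs from ours only in this way for all $N$.

The result also covers $N_f<8$ D8 branes. To remove the $\chi_l$ with $l>N_f$, replace $z$ by $z\prod_{l>N_f}y_l^{1/2}$ and set those $y_l$ to zero. This operation commutes with PE, so (1.1) becomes $\mathrm{PE}[-h/P]$ with

$$
h=z\,\mathbf{64}+z^2\,\mathbf{14}\ \ (N_f=7),\qquad h=z\,\mathbf{32}+z^2\ \ (N_f=6),\qquad h=z\,\mathbf{2^{N_f-1}}\ \ (1\le N_f\le5),
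$$

and $h=z$ for $N_f=0$. These are the roots of $E_{N_f+1}$ with positive zero brane charge. In particular the connected index vanishes for all $N\ge3$ whenever $N_f<8$.

Finally, the result has two limitations. An index does not detect pairs of bosonic and fermionic multiplets with equal charges. Also, (1.1) counts normalizable states of the plane wave model at every nonzero mass, but we have not shown that the wavefunctions stay square integrable when the mass is removed. That would require estimates at threshold, which [2] has for the bulk model and which must here include gravitons approaching the wall.
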